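\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness in law for competing super-Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove uniqueness in law for the competing species model of Evans and Perkins, in which two super-Brownian motions in dimension $d\leq 3$ lose mass in proportion to their collision local time.
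The killing rates, branching rates and diffusivities are arbitrary positive constants, and the initial states are arbitrary finite measures.
In dimensions two and three, mutual killing had previously been handled only in the symmetric case, or after enriching the martingale problem with genealogies.
Our result also covers any number of species with a symmetrisable matrix of killing rates.
The proof adapts the approximate duality of Koskela and Tough.
We test an arbitrary solution against functions of a Poisson sample, evolved by a particle system with mollified killing, and use coming down from infinity to control the influence of a single sample point uniformly in the mollification.
\end{abstract}

\section{Introduction and main result}

We consider $K\geq2$ species living in $\R^d$, $d\leq3$.
They are described by continuous adapted processes $X^1,\ldots,X^K$, taking values in the finite measures with the weak topology, which solve the martingale problem
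\begin{equation}\label{eq:MP}
\begin{gathered}
X^i_t(\varphi)=\mu^i(\varphi)+\int_0^tX^i_u\Big(\frac{\sigma_i^2}{2}\Delta\varphi\Big)\dd u-\sum_{j\neq i}r_{ij}L^{ij}_t(\varphi)+M^i_t(\varphi),\\
\langle M^i(\varphi),M^j(\psi)\rangle_t=\delta_{ij}\gamma_i\int_0^tX^i_u(\varphi\psi)\dd u,
\end{gathered}
\end{equation}
for all $\varphi,\psi\in C^2_b(\R^d)$.
Here $\sigma_i,\gamma_i>0$ and $r_{ij}\geq0$ are constants, and the $\mu^i$ are finite measures.
The $M^i(\varphi)$ are continuous local martingales started from $0$, in a filtration $(\cF_t)$ satisfying the usual conditions.

The process $L^{ij}$ is the \emph{collision local time} of $X^i$ and $X^j$ in the sense of \cite{BEP91}.
Writing $p_t$ for the centred Gaussian density on $\R^d$ with covariance $tI$, it is a continuous, increasing, measure-valued process such that
\begin{equation}\label{eq:collision}
\int_0^t\iint p_\eps(x-y)\,\varphi\Big(\frac{x+y}{2}\Big)X^i_u(\dd x)X^j_u(\dd y)\,\dd u\longrightarrow L^{ij}_t(\varphi)
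\end{equation}
in probability as $\eps\to0$, for all $t\geq 0$ and $\varphi\in C_b(\R^d)$.
The existence of $L^{ij}$ whenever $r_{ij}>0$ is part of the definition of a solution.

The question we address is whether \eqref{eq:MP} determines the law of $(X^1,\ldots,X^K)$.
Our one assumption is that the killing rates are \emph{symmetrisable}:
\begin{equation}\label{eq:symm}
r_{ij}=\rho_i\kappa_{ij}\quad\text{for some}\quad \rho_i>0,\quad \kappa_{ij}=\kappa_{ji}\geq0,\quad\kappa_{ii}=0.
\end{equation}
For two species which kill each other this is no restriction, since we may take $\rho_1=r_{12}$, $\rho_2=r_{21}$ and $\kappa_{12}=1$.

\begin{theo}\label{theo:main}
Let $d\leq3$ and assume \eqref{eq:symm}.
For any finite measures $\mu^1,\ldots,\mu^K$, all solutions of \eqref{eq:MP} have the same law, and every solution is a Markov process.
In particular, this holds for $K=2$ and all $r_{12},r_{21}>0$.
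\end{theo}

\begin{rmk}
Evans and Perkins \cite{EP94} constructed solutions for two species with $\sigma_i=\gamma_i=1$, under a regularity condition on the initial measures which holds, for example, if they have bounded densities.
In that setting Theorem \ref{theo:main} shows that \eqref{eq:MP} is well-posed.
We prove no new existence result, and our proof does not use any.
\end{rmk}

The proof also identifies the solution as the limit of the following \emph{particle system}, with parameters $N\geq1$ and $\eps\in(0,1]$.
A particle of species $i$ moves as a Brownian motion with generator $\sigma_i^2\Delta/2$, splits in two at rate $N\gamma_i/2$, and dies at rate $N\gamma_i/2$.
In addition, when it is at $x$, each particle of species $j\neq i$ at $y$ kills it at rate $r_{ij}p_\eps(x-y)/N$.
We take sequences of parameters satisfying
\begin{equation}\label{eq:scaling}
\eps_n\to0,\qquad N_n\sqrt{\eps_n}\to\infty.
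\end{equation}

\begin{theo}\label{theo:particles}
Let $d\leq 3$, assume \eqref{eq:symm} and \eqref{eq:scaling}, and let $X=(X^1,\ldots,X^K)$ solve \eqref{eq:MP}.
Let $\xi^n$ be the particle system with parameters $(N_n,\eps_n)$, started from independent Poisson point processes with intensities $N_n\mu^i$.
Then $\xi^n_t/N_n\to X_t$ in distribution for every $t>0$.
\end{theo}

\subsection{Background}

The model \eqref{eq:MP} was introduced, for two species, in \cite{EP94}.
In one dimension the populations have densities, $L^{12}$ is the time integral of their product, and well-posedness follows from Girsanov's theorem.
For $d=2,3$ the populations are singular measures.
In these dimensions \cite{EP94} proved existence, but obtained uniqueness only when one of the two species is unaffected by collisions.
The same paper shows that for $d=3$ the law of a solution is not absolutely continuous with respect to that of two independent super-Brownian motions, and that there are no non-trivial solutions for $d\geq4$.

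Two further uniqueness theorems followed.
Evans and Perkins \cite{EP98} proved well-posedness for a \emph{historical} martingale problem, whose state records the ancestral path of every individual.
Mytnik \cite{Myt99} proved uniqueness for \eqref{eq:MP} itself, by duality, in the symmetric case, in which $r_{12}=r_{21}$.
An account of the model is given in \cite[Chapter IV]{Per02}.
Durrett, Mytnik and Perkins \cite{DMP05} later derived it from interacting branching random walks, with convergence established in cases where uniqueness was available.
To our knowledge, uniqueness for \eqref{eq:MP} with unequal positive rates in $d=2,3$ has remained open.
Recent advances on interacting superprocesses, such as \cite{MW26} for irregular drifts and \cite{LXY26} for density-dependent branching, concern the one-dimensional density and do not apply here.

Our approach comes from the work of Koskela and Tough \cite{KT26} on Wright--Fisher SPDEs with measurable drift.
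Building on the Bernstein duality of \cite{CHS22}, they sample finitely many votes from the solution and feed them into a voting scheme on a branching-coalescing particle system.
When the drift has no dual of its own, they keep the solution fixed and run it against the duals of approximating drifts.
The mismatch is the difference of the drifts, weighted by the influence of the individual votes.
This influence is bounded uniformly over all voting rules because the dual comes down from infinity \cite{BMS24}, so the duals never need to converge as processes.

We follow the same plan, with Poisson samples in place of votes and the mollified collisions of \eqref{eq:collision} in place of the approximating drifts.
The new difficulty is that \eqref{eq:collision} only provides weak convergence of measures.
A uniform bound on the influence is therefore not enough: it must also be equicontinuous in time, in the position of the sample point, and in the state of the population.

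Both properties come from a balance in the killing.
An additional particle of species $i$ is killed by a neighbour of species $j$ at a rate proportional to $r_{ij}$, and kills that neighbour at a rate proportional to $r_{ji}$.
Give a discrepancy of species $i$ the weight $1/\rho_i$.
Then \eqref{eq:symm} says that killing creates no net discrepancy, however singular it is, and this bounds the influence.
Critical branching then drives discrepancies to extinction, so that a perturbation of mass $\delta$ is forgotten by time $u$ with probability at least $1-C\delta/u$.
This is the form which coming down from infinity takes here, and it yields the equicontinuity.

Several of our tools are borrowed from elsewhere.
Poisson samples of superprocesses are classical; see \cite{FS04,KR11}.
Approximate duals were used to prove uniqueness in \cite{Myt98}.
Bounding the derivatives of a degenerate backward equation by a maximum principle goes back to Ethier \cite{Eth76}, and such bounds are used in \cite{LXY26} to compare weak solutions with lattice approximations.
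Our tagged particle combines the immortal particle of \cite{Eva93} with the discrepancy of the basic coupling \cite{Lig85}.

Our method does not cover non-symmetrisable rates, such as cyclic competition between three species.
Nor does it cover negative rates, for which collisions create mass.

\subsection*{Proof structure}

In Section \ref{sec:duality} we derive a duality between an arbitrary solution and the particle system, with an explicit remainder.
Section \ref{sec:uniform} concerns the particle system alone, and shows that the influence of a sample point is bounded and asymptotically equicontinuous.
In Section \ref{sec:proof} we deduce that the remainder vanishes, which gives both theorems.

\section{Duality for mollified interactions}\label{sec:duality}

From now on $d\leq3$, \eqref{eq:symm} holds, and $X$ is an arbitrary solution of \eqref{eq:MP}.
We regard $X_t$ and $\mu$ as finite measures on $E:=\R^d\times\{1,\ldots,K\}$.
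For $z=(x,i)\in E$ we write $\gamma(z)=\gamma_i$, $\rho(z)=\rho_i$ and $\cA\varphi(z)=\frac12\sigma_i^2\Delta_x\varphi(x,i)$.
Define a random measure $\Lambda$ on $[0,\infty)\times E$ by
\[
\Lambda([0,t]\times B\times\{i\}):=\sum_{j}\kappa_{ij}L^{ij}_t(B).
\]
It gives no mass to any set $\{t\}\times E$.
Let $C^\infty_b$ denote the bounded smooth functions all of whose derivatives are bounded.
The usual approximation by Riemann sums extends \eqref{eq:MP} to test functions $\varphi\in C_b^\infty([0,T]\times E)$:
\begin{equation}\label{eq:MP2}
X_t(\varphi_t)=\mu(\varphi_0)+\int_0^tX_u\big((\partial_u+\cA)\varphi_u\big)\dd u-\int_{[0,t]\times E}\rho\varphi\,\dd\Lambda+M_t(\varphi),
\end{equation}
where $M(\varphi)$ is a continuous local martingale with $\langle M(\varphi)\rangle_t=\int_0^tX_u(\gamma\varphi_u^2)\dd u$.

Taking $\varphi=1$ shows that $Y_t:=X_t(1)+\int_{[0,t]\times E}\rho\,\dd\Lambda$ is a non-negative local martingale with $\dd\langle Y\rangle_t\leq CY_t\dd t$.
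The Burkholder--Davis--Gundy and Gronwall inequalities then give
\begin{equation}\label{eq:moments}
\E\Big[\sup_{t\leq T}X_t(1)^p+\Lambda([0,T]\times E)^p\Big]<\infty\quad\text{for all}\quad p,T<\infty.
\end{equation}

For the rest of this section $N$ and $\eps$ are fixed, and constants may depend on them.
Let $\cN$ be the space of finite point measures on $E$.
We write $|\cdot|$ for the total variation norm, so that $|\xi|$ is the number of particles in $\xi\in\cN$.
Sums over $z\in\xi$ count multiplicity.
For $z=(x,i)$ and $w=(y,j)$, set
\[
\lambda(z):=\frac{N\gamma_i}{2},\qquad k(z,w):=\kappa_{ij}p_\eps(x-y).
\]
The kernel $k$ is symmetric, and vanishes on pairs of the same species.
The jump part of the generator of the particle system is $\cJ:=\cB+\cK$, where
\begin{align*}
\cB f(\xi)&:=\sum_{z\in\xi}\lambda(z)\big[f(\xi+\delta_z)+f(\xi-\delta_z)-2f(\xi)\big],\\
\cK f(\xi)&:=\frac1N\sum_{z,w\in\xi}\rho(z)k(z,w)\big[f(\xi-\delta_z)-f(\xi)\big].
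\end{align*}
Omitting $\cK$ gives the \emph{free system}.
We write $S_t$ and $S^0_t$ for the semigroups of the particle system and of the free system.
In these and all the particle systems below, the population size is dominated by a Yule process, and the total jump rate is at most quadratic in it.
Hence there is no explosion, and the population size has finite moments of all orders.

Fix a non-negative $h\in C_b^\infty(E)$, assume that $N\geq\|h\|_\infty$, and define
\begin{equation}\label{eq:f}
f_0(\xi):=\prod_{z\in\xi}\Big(1-\frac{h(z)}{N}\Big),\qquad f_t:=S_tf_0.
\end{equation}
These functions take values in $[0,1]$, and satisfy Duhamel's formula
\begin{equation}\label{eq:duhamel}
f_t=S^0_tf_0+\int_0^tS^0_v\cK f_{t-v}\,\dd v.
\end{equation}
To see this, let $q(\xi)$ be the total killing rate, and let $S^q$ be the Feynman--Kac semigroup of the free system with potential $-q$.
Conditioning on the first killing gives $f_t=S^q_tf_0+\int_0^tS^q_v(\cK+q)f_{t-v}\dd v$.
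Substituting $S^q_t=S^0_t-\int_0^tS^0_vqS^q_{t-v}\dd v$ yields \eqref{eq:duhamel}.

For a finite measure $m$ on $E$, let $\Pi_m$ be a Poisson point process with intensity $Nm$.
For $f:\cN\to\R$, define
\[
\Gamma f(m):=\E[f(\Pi_m)],\qquad Df(\xi,z):=N\rho(z)\big[f(\xi+\delta_z)-f(\xi)\big].
\]
Our duality function $G$, and the \emph{influence} $\phi$ of a sample point together with its Poisson average $\Phi$, are
\begin{equation}\label{eq:G}
G_t:=\Gamma f_t,\qquad \phi_t:=Df_t,\qquad \Phi_t(m,z,\upsilon):=\E[\phi_t(\Pi_m+\upsilon,z)],\quad\upsilon\in\cN.
\end{equation}
Note that $G_0(m)=e^{-m(h)}$, and that none of these functions depends on the solution $X$.

\begin{theo}\label{theo:duality}
Fix $T>0$, and for $t\leq T$ set
\begin{align}
\cR_t:={}&\int_{[0,t]\times E}\Phi_{T-u}(X_u,z,0)\,\Lambda(\dd u,\dd z)\notag\\
&-\int_0^t\iint\Phi_{T-u}(X_u,z,\delta_w)\,k(z,w)X_u(\dd z)X_u(\dd w)\,\dd u.\label{eq:remainder}
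\end{align}
Then for each $s\in[0,T]$, almost surely,
\begin{equation}\label{eq:duality}
G_{T-s}(X_s)=\E\big[e^{-X_T(h)}+\cR_T-\cR_s\,\big|\,\cF_s\big].
\end{equation}
\end{theo}

We first prove the corresponding identity for the free system.
We abbreviate $\E[\,\cdot\,|\cF_s]$ to $\E_s$.

\begin{lem}\label{lem:free}
Let $g:\cN\to\R$ be measurable with $|g(\xi)|\leq C(1+|\xi|)^2$.
Then for $s\leq t$,
\begin{equation}\label{eq:free}
\E_s[\Gamma g(X_t)]=\Gamma S^0_{t-s}g(X_s)-\E_s\Bigg[\int_{(s,t]\times E}\Gamma\big[DS^0_{t-u}g(\cdot,z)\big](X_u)\,\Lambda(\dd u,\dd z)\Bigg].
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Suppose first that $g(\xi)=\prod_{z\in\xi}(1-V_0(z)/N)$, where $V_0\in C_b^\infty(E)$ takes values in $[0,N]$.
The generating function of the free system solves $\partial_t a=\cA a+\lambda(1-a)^2$.
Therefore $S^0_tg(\xi)=\prod_{z\in\xi}(1-V_t(z)/N)$, where
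\[
\partial_tV=\cA V-\frac{\gamma}{2}V^2.
\]
Consequently
\[
\Gamma S^0_tg(m)=e^{-m(V_t)},\qquad \Gamma[DS^0_tg(\cdot,z)](m)=-\rho(z)V_t(z)e^{-m(V_t)}.
\]
Now \eqref{eq:free} follows from \eqref{eq:MP2} and It\^o's formula for $u\mapsto e^{-X_u(V_{t-u})}$.
The local martingale which arises is a martingale by \eqref{eq:moments}.

Next, integrate \eqref{eq:free} over an event in $\cF_s$ and expand the difference in $D$.
By \eqref{eq:moments}, each of the four resulting terms is the integral of $g$ against a finite measure on $\cN$ under which $|\xi|^2$ is integrable.
The products considered above include the constant $1$, are closed under multiplication, and generate the Borel $\sigma$-algebra of $\cN$.
The monotone class theorem therefore extends \eqref{eq:free} to all $g$ as in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:duality}]
Apply Lemma \ref{lem:free} to $g=\cK f_{T-t}$ and integrate over $t\in[s,T]$.
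Add the identity obtained from $g=f_0$ at time $T$.
By \eqref{eq:duhamel},
\[
S^0_{T-u}f_0+\int_u^TS^0_{t-u}\cK f_{T-t}\,\dd t=f_{T-u},\qquad u\leq T.
\]
Hence Fubini's theorem, which is justified by \eqref{eq:moments}, gives
\begin{align*}
&\E_s\Bigg[e^{-X_T(h)}+\int_s^T\Gamma\cK f_{T-t}(X_t)\dd t\Bigg]\\
&=G_{T-s}(X_s)-\E_s\Bigg[\int_{(s,T]\times E}\Phi_{T-u}(X_u,z,0)\Lambda(\dd u,\dd z)\Bigg].
\end{align*}
The sum defining $\cK$ only involves pairs of distinct particles.
The Mecke formula \cite[Chapter 4]{LP17} thus yields
\begin{align*}
\Gamma\cK f_t(m)&=N\iint\rho(z)k(z,w)\,\E\big[f_t(\Pi_m+\delta_w)-f_t(\Pi_m+\delta_w+\delta_z)\big]m(\dd z)m(\dd w)\\
&=-\iint\Phi_t(m,z,\delta_w)\,k(z,w)\,m(\dd z)m(\dd w).
\end{align*}
Combining the last two displays proves \eqref{eq:duality}.
\end{proof}

\section{Uniform estimates for the dual}\label{sec:uniform}

In this section constants may depend on $d$, $h$ and the coefficients of \eqref{eq:MP}, but never on $N$ or $\eps$.
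We begin by expressing the influence through a Markov process.

\begin{defn}\label{def:tagged}
The \emph{tagged system} $(\xi_t,z_t)\in\cN\times E$ evolves as follows.
\begin{enumerate}
\item The particles of $\xi$ move, split, die and kill one another as in the particle system.
\item The tag $z$ moves as an independent Brownian motion of its species, and adds a particle $\delta_z$ to $\xi$ at rate $\lambda(z)$.
It neither dies nor kills.
\item For each $w\in\xi$, a \emph{swap} $(\xi,z)\mapsto(\xi+\delta_z-\delta_w,w)$ occurs at rate $\rho(z)k(z,w)/N$.
\end{enumerate}
We write $J_t$ for the number of swaps by time $t$.
The process which obeys only the first two rules is denoted by $(\tilde\xi_t,\tilde z_t)$, and its semigroup by $Q_t$.
\end{defn}

\begin{lem}\label{lem:tagged}
For $0\leq v\leq t$ we have
\begin{equation}\label{eq:tagged}
\phi_t(\xi,z)=\E_{(\xi,z)}\big[(-1)^{J_v}\phi_{t-v}(\xi_v,z_v)\big].
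\end{equation}
In particular, $|\phi_t|\leq\|\rho h\|_\infty$ for all $t\geq0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tagged}]
Let $f$ be bounded and put $\phi=Df$.
In $\cJ f(\xi+\delta_z)$, the jumps which involve the particle $z$ contribute
\begin{align*}
&\lambda(z)\big[f(\xi+2\delta_z)+f(\xi)-2f(\xi+\delta_z)\big]\\
&+\frac1N\sum_{w\in\xi}k(z,w)\Big\{\rho(z)\big[f(\xi)-f(\xi+\delta_z)\big]+\rho(w)\big[f(\xi+\delta_z-\delta_w)-f(\xi+\delta_z)\big]\Big\},
\end{align*}
where we have used the symmetry of $k$.
The remaining jumps also appear, with the same rates, in $\cJ f(\xi)$.
Multiplying the difference by $N\rho(z)$, we find that $D\cJ f=\hat\cJ\phi$, where
\begin{align*}
\hat\cJ\phi(\xi,z):={}&\cJ[\phi(\cdot,z)](\xi)+\lambda(z)\big[\phi(\xi+\delta_z,z)-\phi(\xi,z)\big]\\
&+\frac{\rho(z)}{N}\sum_{w\in\xi}k(z,w)\big[-\phi(\xi+\delta_z-\delta_w,w)-\phi(\xi,z)\big].
\end{align*}
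This is the jump operator of the tagged system, with a change of sign at each swap.

Let $U_t$ and $\hat U_t$ be the semigroups on $\cN$ and $\cN\times E$ which move all particles, including the tag, without any jumps.
Clearly $DU_t=\hat U_tD$.
The argument for \eqref{eq:duhamel} gives $f_t=U_tf_0+\int_0^tU_v\cJ f_{t-v}\dd v$, and applying $D$ yields
\[
\phi_t=\hat U_t\phi_0+\int_0^t\hat U_v\hat\cJ\phi_{t-v}\,\dd v.
\]
Under $\hat U$ the number of particles is constant, so the total jump rate stays bounded.
By the Feynman--Kac formula, the last display therefore implies \eqref{eq:tagged} with $v$ replaced by $v\wedge\tau_1$, where $\tau_\ell$ denotes the $\ell$th jump time of the tagged system.
The strong Markov property gives the same identity with $v\wedge\tau_\ell$.
Since $\tau_\ell\to\infty$ and $|\phi_t|\leq N\|\rho\|_\infty$, bounded convergence proves \eqref{eq:tagged}.
The final claim follows by taking $v=t$, because $\phi_0(\xi,z)=-\rho(z)h(z)f_0(\xi)$.
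\end{proof}

The next lemma is our substitute for the fast coming down from infinity used in \cite{KT26}.

\begin{lem}\label{lem:cdi}
For all bounded measurable $\psi:\cN\times E\to\R$, all $u>0$, $z\in E$ and $\xi,\xi'\in\cN$,
\[
|Q_u\psi(\xi,z)-Q_u\psi(\xi',z)|\leq\frac{C\|\psi\|_\infty}{u}\,\frac{|\xi-\xi'|}{N}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cdi}]
We couple the two processes so that they share the same tag.
Each particle is either \emph{common} to both systems, or is a \emph{discrepancy} belonging to exactly one of them.
Initially the common particles are those of $\xi\wedge\xi'$.
Particles move, split and die independently, offspring inherit the status of their parent, and the offspring of the tag are common.
For each ordered pair $(w,w')$ of particles, at rate $\rho(w)k(w,w')/N$, the particle $w$ is removed from every system which contains both $w$ and $w'$.
Each system then has semigroup $Q$.

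Let $W_t$ be the sum of $1/\rho(w)$ over all discrepancies $w$ at time $t$.
Only the killing of a common particle $w$ by a discrepancy $w'$ can create a discrepancy through the last rule.
Together with the killing of $w'$ by $w$, it contributes
\[
\frac{1}{\rho(w)}\,\frac{\rho(w)k(w,w')}{N}-\frac{1}{\rho(w')}\,\frac{\rho(w')k(w',w)}{N}=0
\]
to the drift of $W$.
The total drift of $W$ due to killing is thus non-positive.
By convexity, killing makes a non-negative contribution to the drift of $e^{-\theta W}$, for any $\theta>0$.
The splitting and death of discrepancies contribute
\[
e^{-\theta W}\sum_w\lambda(w)\Big(2\cosh\frac{\theta}{\rho(w)}-2\Big)\geq cN\theta^2We^{-\theta W},\qquad c:=\min_i\frac{\gamma_i}{2\rho_i}.
\]
For $\delta>0$, the function $\theta_t:=(\delta+cN(u-t))^{-1}$ solves $\theta'=cN\theta^2$.
Hence $e^{-\theta_tW_t}$ is a bounded submartingale on $[0,u]$, and $\E[e^{-W_u/\delta}]\geq e^{-W_0/(cNu)}$.
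Letting $\delta\to0$, we obtain
\[
\P(W_u>0)\leq\frac{W_0}{cNu}\leq\frac{C|\xi-\xi'|}{Nu}.
\]
On the event $\{W_u=0\}$ the two systems agree at time $u$, which proves the lemma.
\end{proof}

Lemma \ref{lem:cdi} requires closeness in total variation.
The free system produces this from weak closeness.

\begin{lem}\label{lem:matching}
Let $N_n\to\infty$, $s_n\to s>0$, and let $m_n\to m$ weakly.
Let $\eta^n$ and $\hat\eta^n$ be free systems with parameter $N_n$, started from $\Pi_{m_n}$ and $\Pi_m$.
Then $\eta^n_{s_n}$ and $\hat\eta^n_s$ can be coupled so that $\E|\eta^n_{s_n}-\hat\eta^n_s|=o(N_n)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:matching}]
Fix $\delta>0$.
Partition $E$ into sets $B_0,\ldots,B_\ell$ whose boundaries are $m$-null, such that $m(B_0)\leq\delta$ and each of the other sets lies within one species and has diameter at most $\delta$.
We first run the two systems independently, for the vanishing times $a_n:=s_n-s\wedge s_n$ and $\hat a_n:=s-s\wedge s_n$.

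The mean measure of $\eta^n_{a_n}/N_n$ is the heat flow of $m_n$ at time $a_n$, so it converges weakly to $m$.
The size of the family of one particle at time $a$ has second moment at most $1+\|\gamma\|_\infty N_na$, so
\[
\operatorname{Var}\big(\eta^n_{a_n}(B_j)/N_n\big)\leq m_n(1)\big(N_n^{-1}+\|\gamma\|_\infty a_n\big).
\]
Hence $\eta^n_{a_n}(B_j)/N_n\to m(B_j)$ in $L^2$, and the same is true of $\hat\eta^n_{\hat a_n}(B_j)/N_n$.
Within each of $B_1,\ldots,B_\ell$ we now pair as many particles of the two systems as possible.
The expected number of unpaired particles is at most $(2\delta+o(1))N_n$.
By criticality, so is the expected number of their descendants.

For the remaining time $s\wedge s_n$, each pair splits and dies as a single unit, and moves according to the reflection coupling of Brownian motions \cite{LR86}.
Two such motions started within distance $\delta$ have failed to merge by time $v$ with probability at most $C\delta/\sqrt v$.
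Using criticality again,
\[
\limsup_{n\to\infty}\frac{\E|\eta^n_{s_n}-\hat\eta^n_s|}{N_n}\leq2\delta+\frac{Cm(1)\delta}{\sqrt s}.
\]
Letting $\delta$ decrease to $0$ slowly with $n$ finishes the proof.
\end{proof}

Swaps are rare over short times provided that the population is not too concentrated.
For $R\geq1$, let $\cM_R$ be the set of finite measures $m=(m^1,\ldots,m^K)$ on $E$ such that
\begin{equation}\label{eq:MR}
m(1)\leq R,\qquad\|p_v*m^i\|_\infty\leq Rv^{-3/4}\quad\text{for all $v\in(0,1]$ and all $i$.}
\end{equation}
We will use repeatedly that $v\mapsto\|p_v*m^i\|_\infty$ is non-increasing.
A superscript $n$ indicates that an object is built from the parameters $(N_n,\eps_n)$.

\begin{prop}\label{prop:equi}
Assume \eqref{eq:scaling}.
Let $t_n\to t>0$ and $z_n\to z$, and let $m_n\to m$ weakly, with $m_n,m\in\cM_R$.
Then for any $\upsilon_n\in\cN$ with $|\upsilon_n|\leq1$,
\[
\Phi^n_{t_n}(m_n,z_n,\upsilon_n)-\Phi^n_t(m,z,0)\longrightarrow0.
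\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
In this proof constants may also depend on $R$.
We start with two short-time estimates for the tagged system.
They are uniform over initial conditions of the form $(\Pi_m+\upsilon,z)$ with $m\in\cM_R$, $|\upsilon|\leq1$ and $z=(x,i)\in E$.

Construct $(\tilde\xi,\tilde z)$, and let each killed particle carry on as a ghost.
Ghosts move, split into ghosts and die, but take no part in killing.
Let $\bar\xi\geq\tilde\xi$ consist of all particles, ghosts included.
Thus $\bar\xi$ is a free system with immigration from the tag.
Let $\eta\leq\bar\xi$ consist of the descendants of $\Pi_m$.
Then $\eta$ is a free system, independent of $\tilde z$.
Moreover, the species $\bar\xi^j$ for $j\neq i$ and the pair $(\bar\xi^i,\tilde z)$ are mutually independent.

For $v\leq1$ we have $\E|\bar\xi_v|\leq NR+1+\lambda(z)v\leq CN$.
For $j\neq i$, the mean measure of $\bar\xi^j_v$ is $p_{\sigma_j^2v}*(Nm^j+\upsilon^j)$.
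By \eqref{eq:MR} and $d\leq3$,
\begin{equation}\label{eq:mean}
\frac1N\sup_{y\in\R^d}\E\big[p_\eps*\bar\xi^j_v(y)\big]\leq Cv^{-3/4}+\frac CN(\eps+v)^{-3/2},\qquad j\neq i.
\end{equation}
The integral of the right-hand side over $[0,v]$ is at most $C\alpha(v)$, where
\[
\alpha(v):=v^{1/4}+\frac1{N\sqrt\eps}.
\]
The tagged system can be coupled to agree with $(\tilde\xi,\tilde z)$ until its first swap.
Until then, the swap rate is at most $CN^{-1}\sum_{j\neq i}p_\eps*\bar\xi^j_v(\tilde z_v)$.
By independence and \eqref{eq:mean},
\begin{equation}\label{eq:swap}
\P(J_v>0)\leq C\alpha(v),\qquad v\leq1.
\end{equation}
Every killing involves two different species, at least one of which is not $i$.
Apply \eqref{eq:mean} to that species and the bound $\E|\bar\xi_v|\leq CN$ to the other.
By independence, the expected number of killings by time $v$ is at most $CN\alpha(v)$.
By criticality, this expected number equals $\E|\bar\xi_v-\tilde\xi_v|$.
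Since also $\E|\bar\xi_v-\eta_v|\leq1+\lambda(z)v$, we conclude that
\begin{equation}\label{eq:near free}
\E|\tilde\xi_v-\eta_v|\leq CN\alpha(v),\qquad v\leq1.
\end{equation}

Now fix $0<s<u<(t\wedge1)/3$ and put $s_n:=s+t_n-t$, which lies in $(0,2s)$ for large $n$.
Define
\[
\psi_n:=Q^n_u\phi^n_{t-s-u}.
\]
By Lemmas \ref{lem:tagged} and \ref{lem:cdi},
\begin{equation}\label{eq:psi}
|\psi_n|\leq C,\qquad|\psi_n(\xi,z')-\psi_n(\xi',z')|\leq\frac{C|\xi-\xi'|}{N_nu}.
\end{equation}
Start the tagged system from $(\Pi_{m_n}+\upsilon_n,z_n)$, and apply \eqref{eq:tagged} with $v=s_n+u\leq3u$.
By \eqref{eq:swap} and the Markov property at time $s_n$,
\[
\big|\Phi^n_{t_n}(m_n,z_n,\upsilon_n)-\E[\psi_n(\tilde\xi^n_{s_n},\tilde z^n_{s_n})]\big|\leq C\alpha^n(3u).
\]
Combining this with \eqref{eq:near free} and \eqref{eq:psi} gives
\begin{equation}\label{eq:compare}
\big|\Phi^n_{t_n}(m_n,z_n,\upsilon_n)-\E[\psi_n(\eta^n_{s_n},\tilde z^n_{s_n})]\big|\leq C\alpha^n(3u)+\frac{C\alpha^n(2s)}{u}.
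\end{equation}
The same bound holds for $|\Phi^n_t(m,z,0)-\E[\psi_n(\hat\eta^n_s,\hat z_s)]|$.
Here $\hat\eta^n$ is a free system started from $\Pi_m$, and $\hat z$ is an independent Brownian motion started from $z$.

The Gaussian law of $\tilde z^n_{s_n}$ converges in total variation to that of $\hat z_s$, and each tag is independent of the corresponding free system.
Therefore Lemma \ref{lem:matching} and \eqref{eq:psi} show that
\[
\E[\psi_n(\eta^n_{s_n},\tilde z^n_{s_n})]-\E[\psi_n(\hat\eta^n_s,\hat z_s)]\longrightarrow0.
\]
Together with \eqref{eq:scaling} and \eqref{eq:compare}, this yields
\[
\limsup_{n\to\infty}\big|\Phi^n_{t_n}(m_n,z_n,\upsilon_n)-\Phi^n_t(m,z,0)\big|\leq Cu^{1/4}+\frac{Cs^{1/4}}{u}.
\]
We conclude by letting $s\to0$ and then $u\to0$.
\end{proof}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:particles}}\label{sec:proof}

We return to an arbitrary solution $X$ of \eqref{eq:MP}.
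To apply Proposition \ref{prop:equi} along its path, we need \eqref{eq:MR} at positive times.
Much sharper bounds are known for super-Brownian motion \cite{BEP91}, but the following one can be read directly from the martingale problem.

\begin{lem}\label{lem:regular}
Let $0<t_0<T$.
Almost surely, there exists $R<\infty$ such that $X_t\in\cM_R$ for all $t\in[t_0,T]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Fix a species $i$ and write $q_v:=p_{\sigma_i^2v}$.
Constants may depend on $t_0$, $T$ and $\mu$.
Let $b<t_0\wedge1$ be a power of $1/2$, and let $\tau\in[t_0,T+2]$ and $y\in\R^d$.
For $0\leq t\leq\tau-b$, set
\[
\varphi_t(x):=a(t)\,q_{\tau-t}(x-y),\qquad\frac1{a(t)}:=\frac1{\sqrt b}+\frac{\gamma_i}{2}\int_0^tq_{\tau-v}(0)\,\dd v.
\]
Since $d\leq3$, we have $c\sqrt b\leq a(t)\leq\sqrt b$.
Since $a'=-\frac12\gamma_ia^2q_{\tau-t}(0)$, we also have
\[
\partial_t\varphi+\frac{\sigma_i^2}{2}\Delta\varphi+\frac{\gamma_i}{2}\varphi^2\leq0.
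\]
The collision term in \eqref{eq:MP2} only decreases $X^i_t(\varphi_t)$.
It\^o's formula therefore shows that $\exp(X^i_t(\varphi_t))-1$ is a non-negative supermartingale on $[0,\tau-b]$.
As $\tau\geq t_0$, its initial value is at most $C\,q_\tau*\mu^i(y)$.
The maximal inequality gives
\[
\P\Big(\sup_{t\leq\tau-b}q_{\tau-t}*X^i_t(y)\geq b^{-3/4}\Big)\leq C\,e^{-cb^{-1/4}}\,q_\tau*\mu^i(y).
\]
The sum of the right-hand side over $\tau\in b\Z\cap[t_0,T+2]$ and $y\in\sqrt b\,\Z^d$ is at most $Cb^{-1-d/2}e^{-cb^{-1/4}}$, which is summable over $b$.
By the Borel--Cantelli lemma, almost surely none of these events occurs once $b$ is small enough.

For such $b$ and any $t\in[t_0,T]$, choose $\tau\in b\Z$ with $\tau-t\in[b,2b]$.
On the cube $y+[0,\sqrt b)^d$ we have $q_{\tau-t}(\cdot-y)\geq cb^{-d/2}$.
Hence $X^i_t$ gives mass at most $Cb^{d/2-3/4}$ to each cube of the grid, and summing over the cubes yields $\|p_b*X^i_t\|_\infty\leq Cb^{-3/4}$.
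The monotonicity of $v\mapsto\|p_v*X^i_t\|_\infty$ extends this to all $v\in(0,1]$, with a random constant.
The total mass is bounded on $[0,T]$ by continuity.
\end{proof}

We now fix sequences satisfying \eqref{eq:scaling}, a time $T>0$ and a non-negative $h\in C_b^\infty(E)$.
Let $\cR^n$ be the corresponding remainder \eqref{eq:remainder}, which is defined for all large $n$.

\begin{prop}\label{prop:remainder}
We have $\sup_{t\leq T}|\cR^n_t|\to0$ in probability.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
Define random measures on $[0,T]\times E$ by
\[
\Lambda^n(\dd u,\dd z):=\Big(\int k^n(z,w)X_u(\dd w)\Big)X_u(\dd z)\,\dd u.
\]
For each $\delta>0$ we have $\sup_{|y|>\delta}p_\eps(y)\to0$ as $\eps\to0$.
Thus \eqref{eq:collision} remains true with $\varphi(x)$ in place of $\varphi((x+y)/2)$, provided that $\varphi$ is bounded and Lipschitz.
Apply this to a countable convergence-determining family of such functions, at rational times and at time $T$.
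It follows that every subsequence has a further subsequence along which, almost surely,
\begin{equation}\label{eq:weak}
\Lambda^n\to\Lambda\quad\text{weakly on}\quad[0,T]\times E.
\end{equation}
It suffices to prove almost sure convergence along such a subsequence.
We therefore fix an outcome for which \eqref{eq:weak} holds, and for which the conclusion of Lemma \ref{lem:regular} holds for every rational $t_0\in(0,T)$.
The rest of the argument is deterministic, and it is again enough to find, within any subsequence, a further one along which $\sup_{t\leq T}|\cR^n_t|\to0$.

Put $g_n(u,z,\upsilon):=\Phi^n_{T-u}(X_u,z,\upsilon)$.
These functions are uniformly bounded by Lemma \ref{lem:tagged}.
The path of $X$ is continuous, and Proposition \ref{prop:equi} applies along any subsequence.
Hence, for each $(u,z)\in(0,T)\times E$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\ \sup\big|g_n(u',z',\upsilon)-g_n(u,z,0)\big|=0,
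\]
where the supremum is over $|\upsilon|\leq1$ and $(u',z')$ within distance $\delta$ of $(u,z)$.
Pass to a subsequence along which $g_n(\cdot,\cdot,0)$ converges on a countable dense set.
As in the Arzel\`a--Ascoli theorem, there is then a bounded continuous function $g$ on $(0,T)\times E$ such that
\begin{equation}\label{eq:AA}
\sup_{|\upsilon|\leq1}|g_n(u,z,\upsilon)-g(u,z)|\to0\quad\text{locally uniformly on}\quad(0,T)\times E.
\end{equation}

Recall that $\Lambda$ charges no set $\{t\}\times E$.
By \eqref{eq:weak}, we can therefore choose a compact subset of $(0,T)\times E$ outside which $\Lambda$ and, for large $n$, $\Lambda^n$ have arbitrarily small mass.
Consequently \eqref{eq:AA} gives
\[
\sup_{t\leq T}\Bigg|\cR^n_t-\int_{[0,t]\times E}g\,\dd(\Lambda-\Lambda^n)\Bigg|\longrightarrow0.
\]
Let $g^\pm$ be the positive and negative parts of $g$.
The functions $g^\pm\mathbf 1_{[0,t]\times E}$ are bounded and $\Lambda$-almost everywhere continuous, so $\int_{[0,t]\times E}g^\pm\dd\Lambda^n\to\int_{[0,t]\times E}g^\pm\dd\Lambda$ for each $t\leq T$.
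These are non-decreasing functions of $t$ with a continuous limit, so the convergence is uniform in $t$.
This proves the proposition.
\end{proof}

\subsection*{Uniqueness in law}

We first claim that, for each $s\in[0,T]$,
\begin{equation}\label{eq:limit duality}
G^n_{T-s}(X_s)\longrightarrow\E\big[e^{-X_T(h)}\,\big|\,\cF_s\big]\quad\text{in }L^1.
\end{equation}
Since Proposition \ref{prop:remainder} only gives convergence in probability, we use a stopping argument.
Take a right-continuous version of the martingale $\E_t[e^{-X_T(h)}+\cR^n_T]$, and write it as $Z^n_t+\cR^n_t$.
By Theorem \ref{theo:duality}, $Z^n_t=G^n_{T-t}(X_t)$ almost surely for each $t$.
As $\cR^n$ is continuous, it follows that almost surely $Z^n_t\in[0,1]$ for all $t\leq T$.

For $\delta>0$, let $\tau:=\inf\{t\geq s:|\cR^n_t-\cR^n_s|\geq\delta\}\wedge T$.
By optional stopping,
\[
G^n_{T-s}(X_s)=\E_s\big[Z^n_\tau+\cR^n_\tau-\cR^n_s\big].
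\]
Here $|\cR^n_\tau-\cR^n_s|\leq\delta$, and $Z^n_\tau=e^{-X_T(h)}$ on $\{\tau=T\}$.
Therefore
\[
\E\Big|G^n_{T-s}(X_s)-\E_s\big[e^{-X_T(h)}\big]\Big|\leq\delta+\P\Big(\sup_{t\leq T}|\cR^n_t|\geq\frac\delta2\Big),
\]
and \eqref{eq:limit duality} follows from Proposition \ref{prop:remainder}.

The left-hand side of \eqref{eq:limit duality} is a function of $X_s$.
Laplace functionals with non-negative $h\in C_b^\infty(E)$ determine the law of a random finite measure, so $X$ is Markov.

Now let $X'$ be a second solution with the same initial condition.
Suppose that $(X_{t_0},\ldots,X_{t_\ell})$ and $(X'_{t_0},\ldots,X'_{t_\ell})$ have the same law, where $0=t_0<\cdots<t_\ell$.
This is trivially so for $\ell=0$.
The functions $G^n$ are the same for both solutions.
Hence for $T>t_\ell$ and bounded measurable $F$, \eqref{eq:limit duality} gives
\begin{align*}
\E\big[F(X_{t_0},\ldots,X_{t_\ell})e^{-X_T(h)}\big]&=\lim_{n\to\infty}\E\big[F(X_{t_0},\ldots,X_{t_\ell})G^n_{T-t_\ell}(X_{t_\ell})\big]\\
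&=\E\big[F(X'_{t_0},\ldots,X'_{t_\ell})e^{-X'_T(h)}\big].
\end{align*}
By induction on $\ell$, the finite-dimensional distributions of $X$ and $X'$ agree.
Both processes are continuous, so they have the same law.
This proves Theorem \ref{theo:main}. \qed

\subsection*{Convergence of the particle systems}

Taking $s=0$ in \eqref{eq:limit duality}, and recalling \eqref{eq:f} and \eqref{eq:G}, we obtain
\[
\E\Bigg[\prod_{z\in\xi^n_T}\Big(1-\frac{h(z)}{N_n}\Big)\Bigg]=G^n_T(\mu)\longrightarrow\E\big[e^{-X_T(h)}\big].
\]
For any $\delta>0$ and all large $n$, the product lies between $e^{-(1+\delta)y}$ and $e^{-y}$, where $y=\xi^n_T(h)/N_n$.
These two numbers differ by at most $\delta$.
Hence the Laplace functionals of $\xi^n_T/N_n$ converge to that of $X_T$ for every non-negative $h\in C_b^\infty(E)$.
This class contains the non-negative constants and the non-negative smooth functions of compact support.
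Convergence in distribution for the weak topology follows \cite[Chapter 4]{Kal17}, which proves Theorem \ref{theo:particles}. \qed

\section*{Acknowledgements and data sharing}

This paper owes its question to \cite{EP94} and its strategy to \cite{KT26}.
It involves no data.

\end{document}
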